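\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{On a priori bounds and the global branch of positive solutions for
indefinite $p$-Laplacian problems in the whole subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Dirichlet problems for the $p$-Laplacian with a real parameter
$\lambda$ and a superlinear term whose weight changes sign. Uniform bounds for
all positive solutions are proved for every $p>1$ and every Sobolev subcritical
exponent. The positive part of the weight is assumed to be asymptotically
monotone near the boundary of its support, where it may vanish at any rate. No
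regularity or rate of vanishing is required of the negative part. For the
Laplacian this removes the restriction on the exponent in a theorem of Amann and
L\'opez-G\'omez. The proof rests on a new Liouville theorem, obtained without
moving planes. As a consequence, the branch that starts at the first eigenvalue
reaches the largest $\lambda$ for which positive solutions exist, and it extends
to $\lambda=-\infty$.
\end{abstract}

\medskip

{\it Key words}: $p$-Laplacian, sign-changing weight, a priori bounds, Liouville
theorem, global bifurcation

\section{Introduction}

Consider the Dirichlet problem
\begin{equation}\label{p}
\left\{
\begin{aligned}
-\Delta_p u&=\lambda u^{p-1}+f(x)u^{\gamma-1} &&\text{in } \Omega,\\
u&=0 &&\text{on } \partial\Omega,
\end{aligned}
\right.
\end{equation}
in a bounded domain $\Omega\subset\R^N$, $N\ge2$, of class $C^1$. The parameter
$\lambda$ is real and the weight $f\in L^\infty(\Omega)$ may change sign. We
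always assume $1<p<\gamma<p^*$, where $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$
otherwise. A positive solution is a nonzero, nonnegative weak solution
$u\in W:=W_0^{1,p}(\Omega)$. It is positive in $\Omega$ and belongs to the space
$X$ of continuous functions on $\overline\Omega$ that vanish on
$\partial\Omega$. We write $(\lambda_1,\phi_1)$ for the first Dirichlet
eigenpair of $-\Delta_p$, and $F(u)=\int f|u|^\gamma\,dx$.

When $F(\phi_1)<0$, the works of Ouyang \cite{Ou} and Alama \& Tarantello
\cite{AT} on the case $p=2$ suggest the following picture. A branch of positive
solutions leaves $(\lambda_1,0)$ to the right, turns at the largest $\lambda$
for which positive solutions exist, and continues to $\lambda=-\infty$. For
general $p$, parts of this picture have been obtained variationally, beginning
with Dr\'abek \& Pohozaev \cite{DP}. The Nehari manifold method applies below
\[
\lambda^*=\inf\left\{\frac{\int|\nabla u|^p\,dx}{\int|u|^p\,dx}:\
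u\in W\setminus0,\ F(u)\ge0\right\},
\]
and Il'yasov \& Silva \cite{IS} found two positive solutions for $\lambda$
slightly above $\lambda^*$. Cuesta \& Pardo \cite{CP} obtained two solutions up
to the maximal parameter, for a wider class of nonlinearities, when $f$ is
continuous and $f^+$, $f^-$ have disjoint supports. These results do not place
the solutions on a branch. Bifurcation theory does give an unbounded continuum
(see \cite{dPM,CP}), but that continuum might escape to infinity at a finite
value of $\lambda$. To exclude this one needs a bound for \emph{all} positive
solutions.

Such bounds are a long-standing difficulty even for $p=2$, because solutions may
concentrate where $f$ vanishes. Let $\Omega^+=\{f>0\}$, let
$d(x)=\operatorname{dist}(x,\partial\Omega^+)$, and suppose for the moment that
$p=2$ and that $\Omega^+\Subset\Omega$ is smooth. Berestycki, Capuzzo-Dolcetta
\& Nirenberg \cite{BCN} proved a priori bounds for $\gamma-1<(N+2)/(N-1)$ when
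$f\in C^2$ and $\nabla f\ne0$ on $\partial\Omega^+$. Chen \& Li \cite{CL}
reached all subcritical exponents for such weights. Amann \& L\'opez-G\'omez
\cite{ALG} prescribed no rate for $f^-$ and took $f=a(x)d(x)^\beta$ in
$\Omega^+$, with $a$ continuous and positive on $\overline{\Omega^+}$. They
needed the restriction
\begin{equation}\label{alg}
\gamma-1<\frac{N+1+\beta}{N-1}.
\end{equation}
Du \& Li \cite{DL} removed \eqref{alg} under additional hypotheses on $f$
outside $\Omega^+$; see \cite{RMV} for Pucci's operator. L\'opez-G\'omez \&
Sampedro \cite{LGS} dispensed with all rates of vanishing, but only for
$\gamma-1<(N+1)/(N-1)$.

For $p\ne2$, the whole subcritical range is known for positive weights, by the
Liouville theorems of Serrin \& Zou \cite{SZ} and Zou \cite{Zou}. Some weighted
Liouville theorems are given in \cite{BD}. We know of no result that covers this
range for sign-changing weights. The proofs in \cite{CL,DL} use moving planes,
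and the strong comparison principle on which that method relies is not available
for $\Delta_p$ in general.

Our purpose is to prove a priori bounds for all $1<p<\gamma<p^*$ and to deduce
the global picture described above. The main hypothesis is the following.

\begin{quote}
$(f_0)$: The set $\Omega^+=\{x\in\Omega: f(x)>0\}$ is open and nonempty, $f$ is
continuous in $\Omega^+$, and each $z\in\partial\Omega^+$ satisfies one of two
conditions.

(A) $\Omega^+$ is of class $C^1$ near $z$, and $\limsup f(x)/f(y)\le1$ as
$x,y\to z$ in $\Omega^+$ subject to $d(x)\le d(y)$ and $|x-y|\le2d(y)$.

(B) $z\in\partial\Omega$, $f$ is near $z$ the restriction of a $C^1$ function,
$f(z)=0$, and $\nabla f(z)$ has a nonzero component tangent to $\partial\Omega$.
\end{quote}

There are two principal examples. In the first, $\Omega^+$ is of class $C^1$ and
\begin{equation}\label{ex}
f(x)=a(x)\,h(d(x))\quad\text{in }\Omega^+,
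\end{equation}
where $a$ is continuous and positive on $\overline{\Omega^+}$, and
$h:(0,\infty)\to(0,\infty)$ is \emph{any} nondecreasing function. Thus $h$ may
behave at zero like $t^\beta$ with $\beta\ge0$, like $1/|\log t|$, or like
$e^{-1/t}$. The set $\Omega^+$ may touch $\partial\Omega$, and outside
$\Omega^+$ the weight is any bounded measurable nonpositive function. In the
second example, $f\in C^1(\overline\Omega)$ is positive somewhere, and $0$ is a
regular value of both $f|_\Omega$ and $f|_{\partial\Omega}$. If $\partial\Omega$
is smooth, this last requirement holds on an open dense subset of
$C^1(\overline\Omega)$.

For a measurable set $D\subset\Omega$, let $\lambda_1[D]$ be the infimum of
$\int|\nabla w|^p/\int|w|^p$ over all $w\in W\setminus0$ that vanish a.e.\
outside $D$, with $\inf\emptyset=+\infty$. We also use a variational form of the
assumption $(f_1)$ of \cite{IS}:
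\begin{quote}
$(f_1)$: $\lambda_1[\{f\ge0\}]<\lambda_1[\{f=0\}]$.
\end{quote}
Under $(f_0)$ it is automatic if $f\ne0$ a.e. Put
\[
\mathcal S=\{(\lambda,u)\in\R\times X:\ u\text{ is a positive solution of
\eqref{p}}\}\cup\{(\lambda_1,0)\},
\]
let $\mathcal C$ be the connected component of $(\lambda_1,0)$ in $\mathcal S$,
and let $\Lambda=\sup\{\lambda:(\lambda,u)\in\mathcal S\}$.

\begin{theorem}\label{main}
Let $1<p<\gamma<p^*$, and assume $(f_0)$ and $(f_1)$. Then $\Lambda<\infty$ and
the following hold.
\begin{description}
\item[(i)] For every $L>0$ there is $C$ such that $\|u\|_\infty\le C$ for all
positive solutions of \eqref{p} with $\lambda\ge-L$.
\item[(ii)] The projection of $\mathcal C$ on the $\lambda$-axis is
$(-\infty,\Lambda]$.
\item[(iii)] If $F(\phi_1)<0$, then $\Lambda>\lambda_1$. In this case
$\mathcal C$ contains a positive solution for every $\lambda\le\Lambda$, and at
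least two for every $\lambda\in(\lambda_1,\Lambda)$.
\end{description}
\end{theorem}

For $p=2$ and the weights \eqref{ex}, part (i) shows that neither the
restriction \eqref{alg}, nor the additional hypotheses of \cite{DL}, nor a power
rate is needed. The range of $\gamma$ is optimal: if $\gamma=p^*$, $\Omega$ is
the unit ball and $f=c-|x|^2$ with $0<c<1$, the Pohozaev identity excludes
positive solutions for $\lambda\le0$. We do not address the question, raised in
\cite{LGS}, of weights whose positive part is subject to no condition.

The core of the paper is a Liouville theorem in which the equation is imposed
only on one side of a hyperplane.

\begin{theorem}\label{liou}
Let $1<p<\gamma<p^*$, $-\infty\le\tau<\infty$ and $H=\{x\in\R^N:x_N>\tau\}$. Let
$g:\R\to[0,\infty)$ be nondecreasing, $g\not\equiv0$, and $g(t)=0$ for
$t\le\tau$. Suppose that $0\le u\in W^{1,p}_{\loc}(\R^N)$ is bounded and
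\begin{equation}\label{ent}
-\Delta_pu\le g(x_N)u^{\gamma-1}\ \text{ in }\R^N,\qquad
-\Delta_pu=g(x_N)u^{\gamma-1}\ \text{ in }H.
\end{equation}
Then $u\equiv0$.
\end{theorem}

In particular, $-\Delta_pu=x_Nu^{\gamma-1}$ has no bounded positive solution in
$\R^N$. If $g=1$ in $H$ and $u=0$ outside $H$, one recovers the half-space
theorem; compare \cite{Zou,FMS}. The only Liouville theorem that we take from
the literature is that of \cite{SZ}.

The idea of the proof is a balance of forces. The Pohozaev identity for
translations contains a contribution of the increasing weight and a contribution
of the unknown absorption in $\{x_N\le\tau\}$. A reflection argument shows that
the two have the same sign, so that both are small. A compactness argument then
shows that the nonlinear term cannot carry much energy unless one of them is
large. Feeding a Pohozaev identity back into an energy estimate is a known route
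to Liouville theorems; see, for instance, Souplet \cite{So}. We pass from
Theorem \ref{liou} to a priori bounds by the blow-up method of Gidas \& Spruck
\cite{GS}.

Section 2 collects known facts. The reflection argument is in Section 3, and
Theorem \ref{liou} is proved in Section 4. Section 5 gives the a priori bounds,
and Section 6 completes the proof of Theorem \ref{main}. A comparison principle
in a half-space is proved in the Appendix.

\section{Preliminaries}

We write $x=(x',x_N)$, $B_R=B_R(0)$ and $A(\xi)=|\xi|^{p-2}\xi$. Equations and
inequalities are understood in the weak sense, and subsequences are not
relabelled. Subcriticality means that
\[
\delta:=\frac{p\gamma}{\gamma-p}-N>0 .
\]
The following results will be used.

\begin{description}
\item[(P1)] Solutions of $-\Delta_pu=G\in L^\infty$ satisfy interior
$C^{1,\alpha}$ estimates \cite{DB}. For bounded solutions, such estimates hold
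up to a flat part of the boundary on which the boundary values are
$C^{1,\alpha}$ \cite{Lie}. H\"older estimates hold up to a Lipschitz part of the
boundary on which $u=0$. If $u\in W$, then
$\|u\|_\infty^{p-1}\le C\|G\|_{L^s}$ for $s>\max\{1,N/p\}$ \cite{LU}.

\item[(P2)] If $u\ge0$ and $-\Delta_pu\le Vu^{p-1}$ in $B_{2R}$, where
$V\in L^s$ and $s>\max\{1,N/p\}$, then $\sup_{B_R}u\le C\|u\|_{L^p(B_{2R})}$.
The constant depends only on $N,p,s,R$ and $\|V\|_{L^s}$ \cite{Se}.

\item[(P3)] (Weak Harnack inequality \cite{Tr}.) There is $s\in(0,1)$ with the
following property. If $u\ge0$ and $-\Delta_pu\ge-Lu^{p-1}$ in a domain $D$, and
$Y_1,Y_2\subset D$ are compact, then $(\int_{Y_1}u^s)^{1/s}\le C\inf_{Y_2}u$
with $C$ independent of $u$. In particular, $u>0$ or $u\equiv0$ in $D$.

\item[(P4)] (Picone's inequality \cite{AH}.) If $0<u\in C^1(D)$ and
$-\Delta_pu\ge Vu^{p-1}$ in $D$ with $V\in L^\infty$, then
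$\int V|w|^p\le\int|\nabla w|^p$ for all $w\in W_0^{1,p}(D)$. In particular,
$\inf_BV\le C\rho^{-p}$ for every ball $B\subset D$ of radius $\rho$.

\item[(P5)] The equation $-\Delta_pu=u^{\gamma-1}$, $p<\gamma<p^*$, has no
positive solution $u\in C^1(\R^N)$, bounded or not \cite{SZ}.

\item[(P6)] If $u_n\rightharpoonup u$ in $W^{1,p}_{\loc}(D)$ and the
$\Delta_pu_n$ are measures with locally uniformly bounded total variation, then
$\nabla u_n\to\nabla u$ in $L^s_{\loc}(D)$ for all $s<p$ \cite{BM}.
\end{description}

We use two elementary facts freely. First, let $u\ge0$ solve
$-\Delta_pu=Vu^{p-1}$ in $D$ with zero boundary values and $V$ locally bounded.
Then its extension by zero is a subsolution in $\R^N$, as one sees by testing
with $\varphi\min\{u/\varepsilon,1\}$. Second, if $u\ge0$ and $-\Delta_pu\le G$,
then testing with $u\varphi^p$ gives the Caccioppoli inequality
\begin{equation}\label{cacc}
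\int_{B_R}\big(|\nabla u|^p+G^-u\big)\le C\int_{B_{2R}}\big(G^+u+R^{-p}u^p\big).
\end{equation}

For a unit vector $e$ put $S_e(\xi)=(\xi\cdot e)A(\xi)-\frac1p|\xi|^pe$. The
Pohozaev identity for translations reads as follows.

\begin{prop}\label{poh}
Let $H=\{x_N>0\}$ or $H=\R^N$, and let $v\in C^1(B_R\cap\overline H)$ satisfy
$-\Delta_pv=G\in L^\infty$ in $B_R\cap H$. Then for
$\varphi\in C_c^\infty(B_R)$,
\begin{equation}\label{pohid}
\int_HG\varphi\,\partial_ev=\int_HS_e(\nabla v)\cdot\nabla\varphi
+\int_{\partial H}\varphi\,S_e(\nabla v)\cdot e_N\,dx'.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\varphi$ is supported in $H$. By convexity, $v$ minimizes
$\int(\frac1p|\nabla v|^p-Gv)$ under compactly supported perturbations. Insert
$v(x+t\varphi(x)e)$, change variables in the gradient term only, and
differentiate at $t=0$. This gives \eqref{pohid}. In general, replace $\varphi$
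by $\varphi\,\chi(x_N/\varepsilon)$, where $\chi$ is smooth, $\chi=0$ on
$(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{iter}
Let $E\ge0$ be a nondecreasing function of at most polynomial growth, and let
$R_0\ge1$. Suppose that for every $\theta>0$ there is $C_\theta$ such that
\[
E(R)\le\theta E(6R)+C_\theta R^{-\delta}\quad\text{for }R\ge R_0 .
\]
Then $E\equiv0$.
\end{prop}

\begin{proof}
Let $E(R)\le CR^k$ for $R\ge1$, with $k>0$, and take $\theta=6^{-k}/2$.
Iterating $j$ times gives $E(R)\le2^{-j}CR^k+2C_\theta R^{-\delta}$. Let
$j\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Reflection and Balance of Forces}

We call $(\tau,g,u)$ an \emph{admissible triple} if it satisfies the hypotheses
of Theorem \ref{liou}, except that $u$ need only be locally bounded. Then
$u\in C^1(H)$, and either $u>0$ or $u\equiv0$ in $H$. The triple is of
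\emph{Dirichlet type} if $u=0$ a.e.\ outside $H$; this includes the case
$\tau=-\infty$. It is \emph{ordered} if $\tau=-\infty$ or
\[
u(x',\tau-t)\le u(x',\tau+t)\quad\text{for a.e. }x'\in\R^{N-1},\ t>0 .
\]
Triples of Dirichlet type are clearly ordered.

\begin{lemma}\label{order}
An admissible triple with bounded $u$ is ordered.
\end{lemma}

\begin{proof}
We may assume $\tau=0$ and, after multiplying $u$ and $g$ by constants, $u\le1$.
Put $\check u(x',t)=u(x',-t)$. In $H$, the function $u$ is $p$-superharmonic and
$\check u$ is $p$-subharmonic, and they have the same trace on $\partial H$. Let
$a_k$ and $b_k$ be the $p$-harmonic functions in $B_k\cap H$ with the boundary
values of $\check u$ and $u$, respectively. Then $\check u\le a_k\le1$ and
$0\le b_k\le u$. Testing with $(a_k-\check u)\varphi^p$ and $(b_k-u)\varphi^p$
shows that both sequences are bounded in $W^{1,p}(B_R\cap H)$ for every $R$.
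Hence subsequences converge to $p$-harmonic functions $a\ge\check u$ and
$b\le u$ in $H$ with the same trace.

We claim that $b\to0$ as $x_N\to\infty$, uniformly in $x'$. This is clear if
$u\equiv0$ in $H$. Otherwise Harnack's inequality for $b$ and (P4) for $u$ give
\[
b(x)\le C\inf_{B_{x_N/2}(x)}u\le C\big(g(x_N/2)\,x_N^p\big)^{-1/(\gamma-p)}
\]
for large $x_N$. Now Proposition \ref{comp} in the Appendix yields $a\le b$.
Therefore $\check u\le u$.
\end{proof}

With an admissible triple we associate the energy
\[
E(R)=\int_{B_R}\big(|\nabla u|^p+gu^\gamma\big)\,dx
\]
and the nonnegative measure $\sigma_0$ defined by
\begin{equation}\label{sig}
\int\varphi\,d\sigma_0=-\int g\,\partial_N(\varphi u^\gamma)\,dx
=\int_{\R^{N-1}}\int_\R\varphi u^\gamma\,dg(x_N)\,dx',\qquad
\varphi\in C_c^\infty(\R^N).
\end{equation}
Here $u$ is taken absolutely continuous on almost every vertical line. If the
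triple is of Dirichlet type and $\tau>-\infty$, then $u\in C^1(\overline H)$ by
(P1), and we put
\[
\sigma=\sigma_0+|\partial_Nu|^p\,dx'\big|_{\partial H}.
\]
In all other cases we put $\sigma=\sigma_0$.

\begin{lemma}\label{force}
For an ordered admissible triple with $\tau\in\{0,-\infty\}$,
\[
\sigma(B_R)\le CR^{-1}E(2R)\quad\text{for all }R>0 .
\]
\end{lemma}

\begin{proof}
Put $B=B_{2R}$, $G=gu^{\gamma-1}$, $S=S_{e_N}$ and
\[
\Psi(\xi)=S(\xi)\cdot e_N=|\xi|^{p-2}\xi_N^2-\tfrac1p|\xi|^p .
\]
The function $\Psi$ is even in $\xi_N$, and
$\partial_{\xi_N}\Psi=\xi_N\,\partial^2_{\xi_N}(|\xi|^p/p)$ for $\xi_N\ne0$.
Hence $\Psi$ is nondecreasing in $|\xi_N|$. Take $\varphi\in C_c^\infty(B)$ with
$0\le\varphi\le1$, $\varphi=1$ in $B_R$ and $|\nabla\varphi|\le C/R$. By
\eqref{sig},
\begin{equation}\label{f1}
\sigma_0(B_R)\le-\gamma\int_HG\varphi\,\partial_Nu+CR^{-1}E(2R).
\end{equation}
For a triple of Dirichlet type, $\Psi(\nabla u)=(1-\frac1p)|\partial_Nu|^p$ on
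$\partial H$, and the lemma follows from \eqref{f1} and \eqref{pohid}.

In the remaining case $\tau=0$, and it suffices to prove
\begin{equation}\label{f2}
-\int_HG\varphi\,\partial_Nu\le\frac CR\int_B|\nabla u|^p .
\end{equation}
The function $u$ need not be regular near $\partial H$, so we first move the
absorption away from this hyperplane. The distribution $\mu=G+\Delta_pu$ is
nonnegative, is supported in $\{x_N\le0\}$, and belongs to
$W^{-1,p'}_{\loc}(\R^N)$. For $s>0$, its translate $\mu_s=\mu(\cdot+se_N)$ is
supported in $\{x_N\le-s\}$, and $\mu_s\to\mu$ in $W^{-1,p'}(B)$ as $s\to0$. Let
$u_s\in u+W_0^{1,p}(B)$ solve
\[
-\Delta_pu_s=G-\mu_s\quad\text{in }B .
\]
Then $u_s\to u$ in $W^{1,p}(B)$. In $B\cap\{x_N>-s\}$ we have $-\Delta_pu_s=G$,
so $u_s$ is locally $C^{1,\alpha}$ and $p$-superharmonic there. In
$B\cap\{x_N<0\}$ it is $p$-subharmonic.

Let $h$ be the $p$-harmonic function in $B^+=B\cap H$ with the boundary values
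of $u_s$. Then $\int_{B^+}|\nabla h|^p\le\int_{B^+}|\nabla u_s|^p$. Because the
triple is ordered, the reflected function $\check u_s$ satisfies
$\check u_s\le u_s$ on $\partial B^+$. By the weak comparison principle,
\[
\check u_s\le h\le u_s\quad\text{in }B^+ .
\]
The three functions coincide on $B\cap\partial H$, and $h$ is $C^1$ up to this
set by (P1). Therefore
\[
\nabla_{x'}h=\nabla_{x'}u_s,\qquad
-\partial_Nu_s\le\partial_Nh\le\partial_Nu_s\quad\text{on }B\cap\partial H,
\]
and so $\Psi(\nabla u_s)\ge\Psi(\nabla h)$ there. Applying \eqref{pohid} to
$u_s$ and to $h$, we find
\begin{align*}
\int_HG\varphi\,\partial_Nu_s-\int_HS(\nabla u_s)\cdot\nabla\varphi
&=\int_{\partial H}\varphi\,\Psi(\nabla u_s)\\
&\ge\int_{\partial H}\varphi\,\Psi(\nabla h)
=-\int_HS(\nabla h)\cdot\nabla\varphi .
\end{align*}
Since $|S(\xi)|\le2|\xi|^p$, this gives \eqref{f2} with $u_s$ in place of $u$
and the same $G$. It remains to let $s\to0$.
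\end{proof}

\section{Liouville Theorems}

Fix $r$ with $1<r<\min\{p,N\}$ and $\gamma<Nr/(N-r)$. Given an admissible triple
and a point $x\in H$ with $g(x_N)u(x)>0$, define the length
\[
\ell=\ell(x)=\big(g(x_N)u(x)^{\gamma-p}\big)^{-1/p}.
\]
We shall prove that for every $\eta>0$ there is $K$ such that, at all these
points,
\begin{equation}\label{key}
g(x_N)u(x)^\gamma\le
\eta\sup_{0<t\le K\ell}\Big(\fint_{B_t(x)}|\nabla u|^r\Big)^{p/r}
+K\ell^{1-N}\sigma\big(B_{K\ell}(x)\big).
\end{equation}
We first draw the consequence of this inequality, since it is needed in the
proof.

\begin{prop}\label{cond}
Let $(\tau,g,u)$ be an ordered admissible triple whose energy $E$ grows at most
polynomially. Suppose that for every $\eta>0$ it satisfies \eqref{key} with some
$K$. Then $u\equiv0$.
\end{prop}

\begin{proof}
We may assume $\tau\in\{0,-\infty\}$. If $u\equiv0$ in $H$, the ordering gives
$u\equiv0$. Suppose that $u>0$ in $H$.

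Let $0<\varepsilon\le\min\{1,1/K\}$. Where $\ell>\varepsilon R$ we have
$gu^\gamma\le(\varepsilon R)^{-p}u^p$. We integrate \eqref{key} over the set of
$x\in B_{2R}$ where $\ell\le\varepsilon R$. Since $p/r>1$, the
Hardy--Littlewood maximal theorem bounds the integral of the first term by
$C\eta\int_{B_{3R}}|\nabla u|^p$. For $y\in B_{K\ell}(x)$ we have
$\ell^{1-N}\le K^{N-1}|x-y|^{1-N}$. Hence, by Lemma \ref{force}, the integral of
the second term is at most
\[
K^N\int_{B_{3R}}\int_{|x-y|<K\varepsilon R}|x-y|^{1-N}\,dx\,d\sigma(y)
\le CK^{N+1}\varepsilon R\,\sigma(B_{3R})\le CK^{N+1}\varepsilon E(6R).
\]
Together with \eqref{cacc} and the ordering, this gives
\begin{equation}\label{e1}
E(R)\le C(\eta+K^{N+1}\varepsilon)E(6R)
+C(\varepsilon R)^{-p}\int_{B_{2R}\cap H}u^p,
\end{equation}
with $C$ independent of $\eta$, $K$, $\varepsilon$ and $R$.

Put $m(R)=\inf_{B_{R/2}(Re_N)}u$. For every $\kappa>0$ there is $C_\kappa$ such
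that
\begin{equation}\label{e2}
R^{-p}\int_{B_{2R}\cap H}u^p\le\kappa\int_{B_{2R}\cap H}|\nabla u|^p
+C_\kappa R^{N-p}m(R)^p .
\end{equation}
Indeed, otherwise rescaling gives nonnegative $p$-superharmonic functions in
$B_2\cap H$ that are bounded in $W^{1,p}$, have $L^p$ norm $1$, and whose infima
over $B_{1/2}(e_N)$ tend to zero. By (P3) they tend to zero in measure, which
contradicts Rellich's theorem.

Choose $R_0\ge1$ with $g(R_0/2)>0$. By (P4),
\begin{equation}\label{e3}
g(R/2)\,m(R)^{\gamma-p}\le CR^{-p},
\end{equation}
so that $R^{N-p}m(R)^p\le CR^{-\delta}$ for $R\ge R_0$. Given $\theta>0$, choose
first $\eta$, then $\varepsilon$, and then $\kappa$ small. From \eqref{e1} and
\eqref{e2} we get $E(R)\le\theta E(6R)+C_\theta R^{-\delta}$ for $R\ge R_0$.
Proposition \ref{iter} gives $E\equiv0$, which contradicts $u>0$ in $H$.
\end{proof}

\begin{lemma}\label{keylem}
For every $\eta>0$ there is $K$ such that \eqref{key} holds for all admissible
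triples.
\end{lemma}

\begin{proof}
We prove the assertion first for triples of Dirichlet type and then for all
triples. Steps 1 and 2 are common to both cases.

\emph{Step 1: normalization.} Suppose that the assertion fails for some $\eta$.
Inequality \eqref{key} is invariant under the rescaling
\[
v(y)=u(x+\ell y)/u(x),\qquad\tilde g(t)=g(x_N+\ell t)/g(x_N),
\]
which preserves both classes of triples. Taking $K=n$, we obtain triples
$(\tau_n,g_n,v_n)$, with measures $\sigma_n$, such that $\tau_n<0$,
$g_n(0)=v_n(0)=1$ and
\begin{equation}\label{k1}
\fint_{B_t}|\nabla v_n|^r\le\eta^{-r/p}\quad(0<t\le n),\qquad
\sigma_n(B_n)\le1/n .
\end{equation}
Apply the Sobolev--Poincar\'e inequality on the balls $B_{2^{-j}t}$, $j\ge0$,
and use the continuity of $v_n$ at $0$. This gives
\begin{equation}\label{k2}
\Big(\fint_{B_t}|v_n-1|^\gamma\Big)^{1/\gamma}\le Ct\qquad(0<t\le n).
\end{equation}
Along a subsequence, $v_n\to v$ in $L^\gamma_{\loc}(\R^N)$ and
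$\tau_n\to\tau\in[-\infty,0]$. Let $H=\{y_N>\tau\}$. The limit satisfies
\eqref{k2} for all $t>0$. Taking $t$ small shows that $v\not\equiv0$ in $H$.

\emph{Step 2: the limit equation.} By (P3), on each compact subset of $H$ the
$v_n$ are bounded below by a positive constant for large $n$. Applying (P4) in
$B_1(2e_N)$, we see that $g_n(1)$ is bounded, and we may assume
$g_n(1)\to c\ge1$. The same lower bound, \eqref{sig} and \eqref{k1} show that
$dg_n(I)\to0$ for each compact interval $I\subset(\tau,\infty)$. Hence the $g_n$
are locally uniformly bounded, $g_n\to c$ on $(\tau,\infty)$, and $g_n\to0$ on
$(-\infty,\tau)$.

The potentials $g_nv_n^{\gamma-p}$ are bounded in
$L^{\gamma/(\gamma-p)}_{\loc}(\R^N)$, and $\gamma/(\gamma-p)>\max\{1,N/p\}$. By
(P2) and \eqref{cacc}, $v_n$ is bounded in $L^\infty_{\loc}(\R^N)$ and in
$W^{1,p}_{\loc}(\R^N)$. By (P1),
\[
-\Delta_pv=cv^{\gamma-1},\quad v>0\quad\text{in }H .
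\]
In view of (P5), $\tau>-\infty$.

\emph{Step 3: triples of Dirichlet type.} In this case (P1) shows that
$v_n(\cdot+\tau_ne_N)$ converges in $C^1_{\loc}(\{y_N\ge0\})$. Thus $v=0$ on
$\partial H$. Moreover $\partial_Nv=0$ on $\partial H$, because the boundary
part of $\sigma_n$ tends to zero. This contradicts Hopf's lemma \cite{Va}. The
assertion is therefore true for triples of Dirichlet type.

\emph{Step 4: general triples.} For $\varphi\in C_c^\infty(\R^N)$ we have
$\varphi v_n^\gamma\rightharpoonup\varphi v^\gamma$ in $W^{1,p}$. By \eqref{sig}
and \eqref{k1},
\[
0=-\lim_{n\to\infty}\int g_n\,\partial_N(\varphi v_n^\gamma)
=-c\int_H\partial_N(\varphi v^\gamma)=c\int_{\partial H}\varphi v^\gamma\,dy'.
\]
Thus $v$ has zero trace on $\partial H$, and
$(\tau,c\mathbf 1_{(\tau,\infty)},v\mathbf 1_H)$ is an admissible triple of
Dirichlet type. Its energy grows at most polynomially, by \eqref{k2} and
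\eqref{cacc}. By Step 3, Proposition \ref{cond} applies to it. Hence $v=0$ in
$H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liou}]
We may assume $\tau\in\{0,-\infty\}$. The triple is ordered by Lemma
\ref{order}, so it suffices to exclude the case $u>0$ in $H$. In that case (P3)
and scaling give $m(2R)\ge c\,m(R)$, with $c>0$ independent of $R$. Hence
$m(2^j)\ge c^jm(1)$, and \eqref{e3} shows that $g$ grows at most polynomially.
So does $E$, by \eqref{cacc}. Lemma \ref{keylem} and Proposition \ref{cond} now
give $u\equiv0$.
\end{proof}

For points of type (B) we need one more result. For $p=2$, indefinite equations
in half-spaces were studied by Zhu \cite{Zhu} and by F\"oldes \cite{Fo}, whose
example shows that the position of the nodal set matters.

\begin{lemma}\label{trans}
Let $H=\{x_N>0\}$ and $q(x)=\xi\cdot x+c$, where $\xi'\ne0$. Suppose that
$0\le u\in W^{1,p}_{\loc}(\R^N)$ is bounded, vanishes outside $H$, and satisfies
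$-\Delta_pu=qu^{\gamma-1}$ in $H$. Then $u\equiv0$.
\end{lemma}

\begin{proof}
We may assume $|\xi|=1$, $\xi_1>0$ and $c=0$. We first show that
\begin{equation}\label{univ}
(q^+)^{p+1}u^{\gamma-p}\le C,
\end{equation}
by a rescaling argument as in \cite{PQS}. Put $Q=(q^+u^{\gamma-p})^{1/p}$ and
suppose that $q(x_k)Q(x_k)\to\infty$. Let $z_k$ maximize
$(\frac12q(x_k)-|z-x_k|)Q(z)$ over $|z-x_k|\le\frac12q(x_k)$, and let
$\rho_k=\frac12q(x_k)-|z_k-x_k|$. Then $\rho_kQ(z_k)\to\infty$,
$\rho_k\le q(z_k)$, and $Q\le2Q(z_k)$ in $B_{\rho_k/2}(z_k)$. The functions
$w_k(y)=u(z_k+y/Q(z_k))/u(z_k)$ solve
\[
-\Delta_pw_k=\Big(1+\frac{\xi\cdot y}{q(z_k)Q(z_k)}\Big)w_k^{\gamma-1}
\]
in half-spaces and vanish outside them. Also $w_k^{\gamma-p}\le2^p+o(1)$ on
compact sets. By (P1), a subsequence converges to a bounded solution of
$-\Delta_pw=w^{\gamma-1}$ with $w(0)=1$, either in $\R^N$ or in a half-space
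with zero boundary values. This contradicts Theorem \ref{liou}.

Now let $E(R)=\int_{B_R}(|\nabla u|^p+|q|u^\gamma)$, which grows at most
polynomially by \eqref{cacc}. In \eqref{pohid} with $e=e_1$ the boundary term
vanishes, and the left side equals
$-\frac1\gamma\int(\xi_1\varphi+q\,\partial_1\varphi)u^\gamma$. Hence
\begin{equation}\label{t1}
R\int_{B_{2R}}u^\gamma\le CE(4R).
\end{equation}
Let $\theta>0$ and $R\ge1$. By \eqref{univ}, if $K=K(\theta)$ is large, then
\[
q^+u^\gamma+R^{-p}u^p\le\theta Ru^\gamma\quad\text{where }
u\ge KR^{-(p+1)/(\gamma-p)}.
\]
At the other points of $B_{2R}$ the left side is at most
$C_\theta R^{-p-p(p+1)/(\gamma-p)}\le C_\theta R^{-N-\delta}$. Thus
\eqref{cacc} and \eqref{t1} give $E(R)\le C\theta E(4R)+C_\theta R^{-\delta}$,
and Proposition \ref{iter} applies.
\end{proof}

\section{A Priori Bounds}

Assume $(f_0)$. We first show that a large solution is already large in
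$\Omega^+$; compare \cite[Theorem 4.1]{ALG}.

\begin{prop}\label{loc}
Let $u_n$ be positive solutions of \eqref{p} for $\lambda=\lambda^{(n)}$, where
$\lambda^{(n)}\to\lambda\in\R$ and $\lambda<\lambda_1[\{f=0\}]$. If
$M_n=\|u_n\|_\infty\to\infty$, then $\liminf M_n^{-1}\sup_{\Omega^+}u_n>0$.
\end{prop}

\begin{proof}
Put $w_n=u_n/M_n$ and suppose that $\varepsilon_n=\sup_{\Omega^+}w_n\to0$.
Testing with $z_n=(w_n-\varepsilon_n)^+$, which vanishes in $\Omega^+$, gives
\[
\int|\nabla z_n|^p+M_n^{\gamma-p}\int f^-w_n^{\gamma-1}z_n
=\lambda^{(n)}\int w_n^{p-1}z_n .
\]
Along a subsequence, $z_n\rightharpoonup w$ in $W$ and $w_n\to w$ in $L^s$ for
every $s<\infty$. Moreover $fw=0$ a.e.\ and
$\int|\nabla w|^p\le\lambda\int w^p$. Hence $w=0$.

Let $\psi_n\in W$ solve $-\Delta_p\psi_n=|\lambda^{(n)}|w_n^{p-1}$. Then
$\psi_n\ge0$, and $\|\psi_n\|_\infty\to0$ by (P1). Testing the equations for
$w_n$ and $\psi_n$ with $(w_n-\varepsilon_n-\psi_n)^+$ shows that
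$w_n\le\varepsilon_n+\psi_n$. This contradicts $\|w_n\|_\infty=1$.
\end{proof}

\begin{lemma}\label{bound}
Let $I$ be a compact subset of $(-\infty,\lambda_1[\{f=0\}])$. The positive
solutions of \eqref{p} with $\lambda\in I$ are uniformly bounded.
\end{lemma}

\begin{proof}
Otherwise there is a sequence as in Proposition \ref{loc}. Hence there are
$c_0>0$ and $x_n\in\Omega^+$ with $u_n(x_n)\ge c_0M_n$ and
$x_n\to z\in\overline{\Omega^+}$. Extend $u_n$ and $f^+$ by zero, and put
\[
v_n(y)=u_n(x_n+r_ny)/M_n,
\]
with $r_n\to0$ to be chosen. Then $0\le v_n\le1$ and $v_n(0)\ge c_0$.

\medskip
\emph{Case 1: $z\in\Omega^+$, or $z$ is of type} (A). The continuous function
$\rho\mapsto\rho^pM_n^{\gamma-p}\fint_{B_\rho(x_n)}f^+$ tends to $0$ as
$\rho\to0$. For fixed $\rho$ it tends to $\infty$ with $n$. So we can choose
$r_n\to0$ such that
\[
g_n(y):=r_n^pM_n^{\gamma-p}f^+(x_n+r_ny)\quad\text{satisfies}\quad
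\fint_{B_1}g_n=1 .
\]
We have
\begin{equation}\label{b1}
-\Delta_pv_n\le\lambda^{(n)}r_n^pv_n^{p-1}+g_nv_n^{\gamma-1}\quad\text{in }\R^N,
\end{equation}
with equality in $D_n=(\Omega^+-x_n)/r_n$.

If $z\in\Omega^+$, put $\tau=-\infty$. If $z\in\partial\Omega^+$, choose
coordinates in which $e_N$ is the inner normal at $z$, and let $d_n$ be the
signed distance to $\partial D_n$, positive in $D_n$. The gradient of $d_n$
equals a.e.\ the inner normal at a nearest boundary point. Therefore
\begin{equation}\label{b2}
d_n(y)-d_n(0)\to y_N\quad\text{locally uniformly},
\end{equation}
and we may assume $-d_n(0)\to\tau\in[-\infty,0]$. In both cases let
$H=\{y_N>\tau\}$. For large $n$, the set $D_n$ contains any given compact subset
of $H$ and misses any given compact subset of $\{y_N<\tau\}$.

We claim that for compact sets $Y_1,Y_2\subset\R^N$,
\begin{equation}\label{b3}
\sup_{Y_1}g_n\le(1+o(1))\inf_{Y_2}g_n\qquad\text{if }\
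2\kappa:=\min_{Y_2}y_N-\max_{Y_1}y_N>0 .
\end{equation}
If $z\in\Omega^+$, this follows from the continuity of $f$. Otherwise take
$y^0\in Y_1\cap D_n$ and $y\in Y_2$. Put $y^1=y^0+\kappa e_N$, and divide the
segment from $y^1$ to $y$ into $k$ equal parts of length at most $\kappa$, with
$k$ depending only on $Y_1$ and $Y_2$. Each step of the resulting chain
$y^0,y^1,\dots,y^{k+1}=y$ raises the last coordinate by at least $\kappa/k$. By
\eqref{b2}, for large $n$ the function $d_n$ increases along every such chain,
and $d_n(y^j)\ge\kappa/2$ for $j\ge1$. Applying (A) to each of the $k+1$ steps
proves \eqref{b3}.

Pass to a subsequence such that $g_n(se_N)$ converges in $[0,\infty]$ for every
rational $s$. Let $g(t)$ be the supremum of these limits over $s<t$. Then $g$ is
nondecreasing and $g(t)=0$ for $t\le\tau$. By \eqref{b3}, $g_n(y)\to g(y_N)$
whenever $g$ is continuous at $y_N$, hence a.e. Since $\fint_{B_1}g_n=1$,
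\eqref{b3} also shows that $g\ge1$ on $(1,\infty)$, and that the $g_n$ are
locally uniformly bounded in $D=\{y_N<1\}$.

By \eqref{cacc}, $v_n$ is bounded in $W^{1,p}_{\loc}(D)$, and we may assume that
it converges weakly and a.e.\ to some $v$. By \eqref{b1}, the $\Delta_pv_n$ are
measures with locally uniformly bounded variation in $D$. So (P6) gives
\begin{equation}\label{b4}
-\Delta_pv\le gv^{\gamma-1}\ \text{ in }D,\qquad
-\Delta_pv=gv^{\gamma-1}\ \text{ in }D\cap H .
\end{equation}
By (P2), $c_0\le v_n(0)\le C\|v_n\|_{L^p(B_{1/2})}$, so $v\not\equiv0$. In fact
$v\not\equiv0$ in $D\cap H$. Otherwise $v$, extended by zero to $\R^N$, would
satisfy \eqref{ent} with the weight $\mathbf 1_{(\tau,\infty)}$, contrary to
Theorem \ref{liou}.

Now (P3) shows that on each compact subset of $H$ the $v_n$ are bounded below by
a positive constant for large $n$. By (P4), $\inf_Bg_n$ is bounded for every
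ball $B\Subset H$. By \eqref{b3}, the $g_n$ are then locally uniformly bounded
in all of $\R^N$. Hence $g$ is finite, and the preceding argument gives
\eqref{b4} with $D=\R^N$. Since $v\not\equiv0$, this contradicts Theorem
\ref{liou}.

\medskip
\emph{Case 2: $z$ is of type} (B). Let $e_N$ be the inner normal to
$\partial\Omega$ at $z$. Define $r_n$ by $r_n^pM_n^{\gamma-p}(f(x_n)+r_n)=1$, so
that $r_n\to0$. We use the $C^1$ extension of $f$ near $z$. Along a subsequence,
the rescaled weights satisfy
\[
\frac{f(x_n+r_ny)}{f(x_n)+r_n}\to q(y)=c+(1-c)\nabla f(z)\cdot y
\]
locally uniformly, for some $c\in[0,1]$. The domains $(\Omega-x_n)/r_n$ converge
to $H=\{y_N>\tau\}$ with $\tau\in[-\infty,0]$, and they are uniformly Lipschitz
on bounded sets. By (P1) and \eqref{cacc}, $v_n$ converges locally uniformly to
some $v\in W^{1,p}_{\loc}(\R^N)$ with
\[
0\le v\le1,\qquad v(0)\ge c_0,\qquad v=0\ \text{ outside }H,\qquad
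-\Delta_pv=qv^{\gamma-1}\ \text{ in }H .
\]
If $c=1$, this contradicts Theorem \ref{liou}. If $c<1$ and $\tau=-\infty$, it
contradicts the same theorem, applied with the half-space $\{q>0\}$ and the
weight $q^+$. In the remaining case it contradicts Lemma \ref{trans}.
\end{proof}

\section{The Global Branch}

For $t\in[0,1]$, $\lambda\in\R$ and $u\in X$, let $v=T_t(\lambda,u)\in W$ be the
unique solution of
\[
-\Delta_pv+\big(\lambda^-+f^-(u^+)^{\gamma-p}\big)|v|^{p-2}v
=\big(\lambda^++f^+(u^+)^{\gamma-p}\big)(u^+)^{p-1}+t .
\]
Then $v\ge0$. By (P1), the map $(t,\lambda,u)\mapsto v\in X$ is completely
continuous. The nonzero fixed points of $T_0(\lambda,\cdot)$ are exactly the
positive solutions of \eqref{p}.

Let $U$ be either the constant $+\infty$ or a function in $X$ that is positive
in $\Omega$, and put $T_t^U=\min\{T_t,U\}$. Let $\mathcal S^U$ consist of
$(\lambda_1,0)$ and all pairs $(\lambda,u)$ with $u=T_0^U(\lambda,u)\ne0$. Thus
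$\mathcal S^{+\infty}=\mathcal S$. The next statement follows the classical
scheme of \cite{Ra,dPM}.

\begin{prop}\label{bif}
The set $\mathcal S^U$ is closed and locally compact, and the component of
$(\lambda_1,0)$ in it is unbounded.
\end{prop}

\begin{proof}
Suppose that $(\lambda^{(n)},u_n)\to(\lambda,0)$ and
$u_n=T_{t_n}^U(\lambda^{(n)},u_n)\ne0$. Put $v_n=T_{t_n}(\lambda^{(n)},u_n)$ and
$\varepsilon_n=\|u_n\|_\infty$. By comparison, $v_n\ge t_n^{1/(p-1)}\psi$, where
$0<\psi\in W$ solves $-\Delta_p\psi+k\psi^{p-1}=1$ with a large fixed $k$. At
any given point of $\Omega$ we have $v_n=u_n$ for large $n$. Hence
$t_n\le C\varepsilon_n^{p-1}$.

By (P1), along a subsequence $v_n/\varepsilon_n\to w$ in $X$, where $w\ge0$ and
$\|w\|_\infty\ge1$. Since $U/\varepsilon_n\to\infty$ in $\Omega$, also
$u_n/\varepsilon_n\to w$ pointwise and boundedly. Thus $w\in W$ solves
$-\Delta_pw=\lambda w^{p-1}+t$, where $t=\lim t_n/\varepsilon_n^{p-1}\ge0$. By
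(P3) and (P4), $\lambda\le\lambda_1$. If all $t_n=0$, then $w$ is a positive
eigenfunction, so $\lambda=\lambda_1$ and $w$ is a multiple of $\phi_1$
\cite{Lin}.

It follows that $(\lambda_1,0)$ is the only possible bifurcation point from the
trivial solutions. Hence $\mathcal S^U$ is closed, and its bounded closed
subsets are compact. If $\lambda>\lambda_1$, there is a ball around $0$ that
contains no nonzero fixed point of $T_t^U(\lambda,\cdot)$ for any $t\in[0,1]$.
As $T_1^U(\lambda,0)\ne0$, the Leray--Schauder index of $0$ for
$I-T_0^U(\lambda,\cdot)$ is $0$. For $\lambda=0$ this index is $1$, because
$\|T_0^U(0,u)\|_\infty\le C\|u\|_\infty^{(\gamma-1)/(p-1)}$.

By Rabinowitz's theorem \cite{Ra}, in the form given in
\cite[Chapter 2]{LS}, a change of index produces a bifurcating continuum that is
either unbounded or meets a second bifurcation point. The second alternative has
been excluded.
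\end{proof}

The following observation replaces the strong comparison principle. It uses the
test functions of D\'iaz \& Saa \cite{DS}, regularized as in \cite{Lin}.

\begin{prop}\label{gap}
Let $u$ and $U$ be positive solutions of \eqref{p} for the parameters $\lambda$
and $\lambda'$, respectively. If
$\|f\|_\infty(u^{\gamma-p}-U^{\gamma-p})<\lambda'-\lambda$ on $\overline\Omega$,
then $u\le U$.
\end{prop}

\begin{proof}
Let $\zeta=((u+\varepsilon)^p-(U+\varepsilon)^p)^+$. Test the equation for $u$
with $\zeta/(u+\varepsilon)^{p-1}$ and the equation for $U$ with
$\zeta/(U+\varepsilon)^{p-1}$, and subtract. The gradient terms have a
nonnegative sum by the pointwise Picone inequality \cite{AH}. Letting
$\varepsilon\to0$, we obtain
\[
0\le\int\big(\lambda-\lambda'+f(u^{\gamma-p}-U^{\gamma-p})\big)(u^p-U^p)^+ .
\]
The first factor is negative where $u>U$, so this set is empty.
\end{proof}

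\begin{proof}[Completion of the proof of Theorem \ref{main}]
Let $u$ be a positive solution. Applying (P4) to functions $w$ that vanish
outside $\{f\ge0\}$ gives $\lambda\le\lambda_1[\{f\ge0\}]$. Thus
$\Lambda\le\lambda_1[\{f\ge0\}]<\infty$, and (i) follows from $(f_1)$ and Lemma
\ref{bound}.

By (i) and Proposition \ref{bif}, the set $\mathcal S\cap\{\lambda\ge-L\}$ is
compact for every $L$, and $\mathcal C$ is unbounded. Hence the supremum
$\Lambda$ is attained, and the projection of $\mathcal C$ contains
$(-\infty,\lambda_1]$. This proves (ii) if $\Lambda=\lambda_1$.

Suppose that $\Lambda>\lambda_1$. Fix a positive solution $U$ for
$\lambda=\Lambda$ and put
\[
\mathcal L=\{(\lambda,u)\in\mathcal S:\ u\le U\}.
\]
Testing \eqref{p} with $u$ shows that
$\lambda\ge\lambda_1-\|f\|_\infty\|U\|_\infty^{\gamma-p}$ on $\mathcal L$, so
$\mathcal L$ is compact. We claim that
\begin{equation}\label{incl}
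\mathcal S^U\cap\{\lambda\le\Lambda\}\subset\mathcal L .
\end{equation}
Indeed, let $u=\min\{v,U\}$, where $v=T_0(\lambda,u)$ and $\lambda\le\Lambda$.
On $\{v>U\}$ we have $u=U$, and therefore
\[
-\Delta_pv\le(\lambda+fU^{\gamma-p})U^{p-1}\le-\Delta_pU .
\]
Testing with $(v-U)^+$ gives $v\le U$. Hence $u=v$, which proves \eqref{incl}.

By \eqref{incl}, the unbounded component given by Proposition \ref{bif} meets
$\{\lambda\le\Lambda\}$ in a compact set. By the boundary bumping theorem, the
component of $(\lambda_1,0)$ in this compact set reaches $\{\lambda=\Lambda\}$.
It is contained in $\mathcal C\cap\mathcal L$. This proves (ii), and it shows
that $\mathcal C\cap\mathcal L$ has a point over each
$\lambda\in(\lambda_1,\Lambda]$.

Next, $\mathcal C\setminus\mathcal L$ has a point over each $\mu<\Lambda$.
Otherwise
\[
Z:=(\mathcal C\setminus\mathcal L)\cap\{\lambda<\mu\}
=(\mathcal C\setminus\mathcal L)\cap\{\lambda\le\mu\}.
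\]
The first expression shows that $Z$ is open in $\mathcal C$. The second shows
that $Z$ is closed, since $\mathcal L\cap\{\lambda<\Lambda\}$ is open in
$\mathcal S$ by Proposition \ref{gap}. The set $Z$ is nonempty, because
$\mathcal C$ extends to $\lambda=-\infty$, and it does not contain
$(\lambda_1,0)$. This contradicts the connectedness of $\mathcal C$. Thus the
existence and multiplicity statements in (iii) hold whenever
$\Lambda>\lambda_1$.

Finally, let $F(\phi_1)<0$. Since $\mathcal C$ is connected and unbounded, there
are positive solutions $(\lambda^{(n)},u_n)\to(\lambda_1,0)$. By the proof of
Proposition \ref{bif}, $u_n/\|u_n\|_\infty$ converges in $X$ to a positive
multiple of $\phi_1$. Hence, for large $n$,
\[
(\lambda_1-\lambda^{(n)})\int u_n^p\le\int|\nabla u_n|^p-\lambda^{(n)}\int u_n^p
=F(u_n)<0 .
\]
Therefore $\Lambda>\lambda_1$.
\end{proof}

\section{Appendix}

\begin{prop}\label{comp}
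Let $H=\{x_N>0\}$, and let $a,b:H\to[0,1]$ be $p$-harmonic. Suppose that they
belong to $W^{1,p}(B_R\cap H)$ for every $R$ and have the same trace on
$\partial H$. If $b\to0$ as $x_N\to\infty$, uniformly in $x'$, then $a\le b$.
\end{prop}

\begin{proof}
\emph{Step 1.} Write $t=x_N$ and $P=\max\{p,2\}$. The interior gradient estimate
gives $|\nabla a|+|\nabla b|\le C/t$. Combining it with the inequality
$(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\ge c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$, we
get
\begin{equation}\label{a1}
\begin{gathered}
\big(A(\nabla a)-A(\nabla b)\big)\cdot\nabla(a-b)\ge c\,t^{P-p}|\nabla(a-b)|^P,\\
|A(\nabla a)-A(\nabla b)|\le Ct^{1-p}.
\end{gathered}
\end{equation}
Fix an integer $m>N+p$ and put $k=mP$. Let $w=(a-b-\varepsilon)^+$ with
$\varepsilon\ge0$. Take $\varphi\in C_c^\infty(B_{2R})$ with $0\le\varphi\le1$,
$\varphi=1$ in $B_R$ and $|\nabla\varphi|\le C/R$. Test the difference of the
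two equations with $w^{k-P+1}\varphi^k$. Since $w\le1$, \eqref{a1} yields
\[
\int_Ht^{P-p}w^{k-P}\varphi^k|\nabla w|^P
\le C\int_Ht^{-p}(w\varphi)^{k-P}\,\frac tR .
\]
We apply the one-dimensional Hardy inequality
\[
\int_0^\infty t^{-p}|y|^P\,dt\le C\int_0^\infty t^{P-p}|y'|^P\,dt,\qquad y(0)=0,
\]
to $y=(w\varphi)^m$ on vertical lines. Using $t\le2R$ and then H\"older's
inequality, we find
\begin{align*}
J:=\int_Ht^{-p}(w\varphi)^k&\le C\int_Ht^{-p}(w\varphi)^{k-P}\,\frac tR\\
&\le CJ^{1-1/m}\Big(R^{-m}\int_{\{w\varphi>0\}}t^{m-p}\Big)^{1/m}.
\end{align*}
The integral $J$ is finite by the usual Hardy inequality, because
$w\varphi\in W_0^{1,p}(H)$ and $k\ge p$. Therefore
\begin{equation}\label{a2}
\int_{B_R\cap H}t^{-p}w^k\le CR^{-m}\int_{B_{2R}\cap\{w>0\}}t^{m-p},
\qquad C=C(N,p,m).
\end{equation}

\emph{Step 2.} We show that $M:=\lim_{T\to\infty}\sup_{\{x_N>T\}}a=0$. Choose
points $(x_j',t_j)$ with $t_j\to\infty$ and $a(x_j',t_j)\to M$. Put
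$a_j(y)=a(x_j'+t_jy',t_jy_N)$, and define $b_j$ in the same way. Then $b_j\to0$
in $H$. A subsequence of $a_j$ converges locally uniformly in $H$ to a
$p$-harmonic function that is at most $M$ and equals $M$ at $e_N$. By the strong
maximum principle, this limit is the constant $M$. Apply \eqref{a2} to $a_j,b_j$
with $R=1$ and $\varepsilon=0$. Fatou's lemma gives
$\int_{B_1\cap H}M^kt^{-p}<\infty$. Since $p>1$, this forces $M=0$.

\emph{Step 3.} Let $\varepsilon>0$. By Step 2, the set $\{w>0\}$ lies in a slab
$\{0<t<T\}$. The right side of \eqref{a2} is then $O(R^{N-1-m})$, which tends to
zero as $R\to\infty$. Hence $a\le b+\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\end{document}
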